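\documentclass[twocolumn,aps,nofootinbib,prl,tightenlines]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\nn}{\nonumber}
\newcommand{\W}{\mathcal W}
\newcommand{\ee}{\mathrm e}

\begin{document}
\title{Tail Corrections to the Hyperfine Einstein-Infeld-Hoffmann Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the hereditary part of the spin-spin interaction of two compact
objects, for arbitrary masses and spin directions. For bound orbits of any
eccentricity we obtain the nonlocal term at sixth post-Newtonian (6PN) order,
the complete 7.5PN term, and the leading logarithms to all orders. For
scattering we obtain the 6PN and 7.5PN terms at leading order in $G$; the latter
is a spin-spin effect at order $G^5$. The local part of the 6PN potential
is not determined in full.
\end{abstract}

\maketitle

The next generation of gravitational wave detectors will follow binaries
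whose orbits may be eccentric and whose spins need not be aligned. Templates
for such systems rest on the post-Newtonian (PN) expansion of the two-body
dynamics. At low orders this dynamics is described by instantaneous
potentials. At higher orders, radiation scatters off the long-range field of
the binary and acts back on the orbit. These tails make the interaction
nonlocal in time and produce logarithms and odd powers of the velocity. They are
the gravitational counterpart of the Lamb shift \cite{lamb}. Unlike
potentials, they cannot simply be carried over from scattering to bound
orbits.

The spin-spin potential starts at 2PN \cite{BOC}. Its 3PN correction was
computed by Porto and Rothstein \cite{PR} and completed in \cite{nlo}. The
4PN \cite{nnlo} and 5PN \cite{n3lo} terms followed, and 5PN is the highest
order known for generic binaries. Beyond it, the scattering angle is known at
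order $G^4$ for aligned spins \cite{AH}. Self-force calculations reach higher
PN orders for equatorial orbits, at first order in the mass ratio and mostly as
series in the eccentricity \cite{BG,munna,gyro}. The closest analytical
precedents are the spin-orbit tail of Khalil \cite{khalil} and the leading
logarithms of nonspinning circular binaries \cite{BFLS}. As usual each spin
counts as half a PN order, so a term quadratic in the spins with a factor
$c^{-2p}$ is called $(p+1)$PN.

In this letter we compute the tail corrections to the hyperfine interaction
with no restriction on the masses, the spin directions or the eccentricity.
Symmetry reduces the bound problem to a central force problem and one
explicit dipole sum, and both can be solved for every $e<1$. The terms
quadratic in a single spin come with no extra work, so we keep them.
We ignore tidal response and absorption, and set $G=c=m_1+m_2=1$. The reduced
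mass is then $\nu=m_1m_2$.

We take the far-zone action from the literature. The part we need is
\begin{align}
S_{\rm nl}&=-\int_0^\infty d\omega\,\frac{dE}{d\omega}\,\W(\omega),
\label{action}\\
\frac{dE}{d\omega}&=\frac{\omega^6}{\pi}
\Big(\frac15|I_{ij}(\omega)|^2+\frac{16}{45}|J_{ij}(\omega)|^2\Big),\nn
\end{align}
where $I_{ij}$ and $J_{ij}$ are the mass and current quadrupoles, and
\begin{align}
\W={}&2\ln(2\ee^{\gamma}\omega r_0)-\frac{\pi}{2}\beta\omega\nn\\
&+\sum_{k\ge2}\frac{2}{k!}(2\beta\omega^2)^{k-1}\ln^k(\omega r_0).
\label{W}
\end{align}
Here $\gamma$ is Euler's constant and $\beta=-214/105$ for both quadrupoles
\cite{GRR,beta}. The first term is the tail \cite{tail}. Its scale $r_0$
cancels against a term $\ln(r_0/r)$ in the local potential, to which we also
assign all additive rational constants. The second term is the tail of the
tail \cite{DJS,BD}. The sum contains the leading logarithms only. It follows
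from the renormalization group equations of \cite{GRR,BFLS}: the moments
at scale $\mu$ carry a factor $(\mu r_0)^{\beta\omega^2}$, and
$dH/d\ln\mu$ is twice the flux built from them. One integrates from
$\mu=1/r_0$ to $\mu=\omega$.

Power counting shows that nothing else contributes at the orders we consider.
A far-zone term with $n$ multipoles scales as $c^{-(3n-5+D)}$. A mass moment of
rank $l$ adds $l$ to $D$, and a current moment adds $l+1$. Rotations and parity
make $D$ even. At least two moments must vary in time, so $D\geq4$, with equality
only for $I_{ij}I_{ij}$ and $n-2$ insertions of the mass. Current moments are
linear in the spins at leading order. Any other dependence on spin, in a moment
or in the motion, costs at least $c^{-2}$.

At fixed $n$, terms quadratic in spin therefore start at $c^{-(3n+1)}$ and
have two sources. One is $I_{ij}I_{ij}$ with one insertion of the leading
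spin-spin potential. The other is $J_{ij}J_{ij}$ with a spin in each factor.
Two spin-orbit insertions, or a coupling to the total angular momentum, cost a
further $c^{-2}$. The case $n=2$ is purely dissipative and $n=3$ gives 6PN. The
case $n=4$ gives 7.5PN, and since the near zone yields only even powers of
$1/c$ it is the whole of that order. Each step of the running adds two
insertions, so the $k$th power of the logarithm first appears at $n=2k+1$, which is
$(3k+3)$PN.

Let $\bm\sigma_a=\bm S_a/m_a$ and $\bm\Delta=\bm\sigma_1-\bm\sigma_2$, and let
$\bm x$ be the separation. The only ingredients needed are \cite{BOC,flux}
\begin{align}
V^{ss}_{2PN}&=\frac{\nu}{2}\,\Sigma^{ij}\partial_i\partial_j\frac1r,\label{V}\\
\Sigma^{ij}&=2\sigma_1^{(i}\sigma_2^{j)}+C_1\sigma_1^i\sigma_1^j
+C_2\sigma_2^i\sigma_2^j,\nn\\
I_{ij}&=\nu\,x^{\langle i}x^{j\rangle},\qquad
J^{\rm spin}_{ij}=\tfrac32\nu\,x^{\langle i}\Delta^{j\rangle}.\nn
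\end{align}
The constants $C_a$ measure the spin-induced quadrupoles and equal one for black
holes. These quadrupoles also add to $I_{ij}$, but they are constant at this
order and drop out of (\ref{action}).

We begin with bound orbits. To first order in $S_{\rm nl}$, the variables at
other times may be expressed through those at time $t$ using the local
equations of motion. The error is removed by a shift of variables \cite{DJS}.
This leaves an ordinary Hamiltonian, which we bring to normal form by averaging
over the mean anomaly $\ell$ and the periastron angle $g$.

The average over $g$ meets no resonance. Through quadratic order in spin,
reflection in the orbital plane allows $g$ to appear only as $\ee^{\pm2ig}$
times two in-plane spin components. Such a term oscillates at $2\dot g$ minus
two geodetic precession frequencies. In units of the 1PN periastron advance
$\dot g$, the precession frequency of spin 1 is $m_2(4-m_2)/6\le1/2$, and likewise
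for spin 2. The oscillation frequency is thus at least $\dot g$. The generator
that removes these terms is quadratic in spin and has zero average over $g$, so
it does not change the average at quadratic order.

The normal form depends on the spins, on the direction $\hat{\bm L}$ of the
orbital angular momentum, and on the Delaunay actions $N$ and $L$ per unit
reduced mass. We define $a=N^2$ and $\eta=L/N=\sqrt{1-e^2}$. By (\ref{action}),
\begin{equation}
H=\sum_\omega F_\omega\,\W(\omega),\label{lines}
\end{equation}
where $F_\omega$ is the power in the spectral line of frequency $\omega>0$,
averaged over $g$.

Consider first the current quadrupole. For two positions $\bm x$ and $\bm x'$,
\[
x^{\langle i}\Delta^{j\rangle}x'^{\langle i}\Delta^{j\rangle}
=\tfrac12\Delta^2\,\bm x\cdot\bm x'
+\tfrac16(\bm x\cdot\bm\Delta)(\bm x'\cdot\bm\Delta).
\]
The average over $g$ is $(7\Delta^2-\Delta_L^2)\,\bm x\cdot\bm x'/12$, where the
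subscript $L$ denotes projection on $\hat{\bm L}$. The Fourier series of a
Kepler ellipse then gives a power $\frac{32}{5}\nu^2a^{-7}s_J\,j_n$ at
$\omega_n=na^{-3/2}$, with
\begin{align}
s_J&=\tfrac1{96}\,(7\Delta^2-\Delta_L^2),\label{sJ}\\
j_n&=2n^4\Big(J_n'^2+\frac{\eta^2}{e^2}J_n^2\Big).\nn
\end{align}
All Bessel functions $J_n$ have argument $ne$.

The mass quadrupole contribution is linear in the trace-free part of
$\Sigma^{ij}$, which may be held fixed at first order in (\ref{V}). It is a
scalar, and after averaging the only available direction is $\hat{\bm L}$.
Hence it is proportional to
\begin{equation}
s_I=\tfrac14\,(3\Sigma_{LL}-\Sigma^{ii}).\label{sI}
\end{equation}
To find the coefficient we may choose $\Sigma^{ij}=2s_I\hat L^i\hat L^j$. The
orbit is then planar, and (\ref{V}) is the central potential $-\nu s_I/r^3$.

Let $\epsilon=s_I/L^4$. Following \cite{DD}, put $r=\rho-\epsilon L^2$. To first
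order in $\epsilon$ this cancels the $\rho^{-3}$ term in the radial equation and
leaves a Kepler problem with angular momentum $L(1-\epsilon)$. The radial
action $N-L$ is unchanged. The ellipse $\rho$ therefore has semi-major axis
$a(1-2\epsilon\eta)$ and eccentricity $e+\epsilon\kappa$, where
$\kappa=\eta^2(1-\eta)/e$. Calling its true anomaly $w$ and integrating
$\dot\phi=L/r^2$, we find
\begin{align}
r&=\rho\,[1-\epsilon(1+e\cos w)],\nn\\
\phi&=g+w+3\epsilon(w-\ell)+2\epsilon e\sin w,\label{orbit}\\
\dot\ell&=a^{-3/2}(1+3\epsilon\eta),\qquad \dot g=3\epsilon a^{-3/2}.\nn
\end{align}
Here $\dot g$ is the part of the periastron advance due to (\ref{V}).

With $z=r\ee^{i\phi}$ we have
$x^{\langle ij\rangle}x'^{\langle ij\rangle}
=\frac12{\rm Re}\,z^2\bar z'^2+\frac16r^2r'^2$,
so we need the harmonics of $z^2$ and $r^2$. Let $Z=\cos u-e+i\eta\sin u$, with
$\ell=u-e\sin u$, be the unit Kepler ellipse, and write
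$[Q]_n=\oint Q\,\ee^{-in\ell}d\ell/2\pi$. Equation (\ref{orbit}) gives
\begin{align}
[z^2]_n&=a^2\ee^{2ig}(X_n+\epsilon Y_n),\qquad X_n=[Z^2]_n,\nn\\
Y_n&=(\kappa\partial_e-4\eta-2)X_n\nn\\
&\quad+\big[Z^2\{4ie\sin w-2e\cos w+6i(w-\ell)\}\big]_n,\nn\\
[r^2]_n&=-\frac{2a^2}{n^2}\{1-\epsilon\eta(4+\kappa\partial_e)\}J_n .
\label{XY}
\end{align}
The last line holds for $n\neq0$. It uses $[|Z|^2]_n=-2J_n/n^2$,
$[|Z|]_n=-eJ_n'/n$ and $\kappa-e\eta^2=-\eta\kappa$. The lines of $z^2$ lie at
$n\dot\ell+2\dot g$ and those of $r^2$ at $n\dot\ell$. Their fractional shifts
are $\epsilon(3\eta+6/n)$ and $3\epsilon\eta$. The $n=0$ line of $z^2$ has
power $O(\epsilon^6)$ and is dropped.

In units of $\frac{32}{5}\nu^2a^{-5}$, let the power in the $n$th harmonic be
$g_n+\epsilon f_n$, and let its power-weighted fractional frequency shift be
$\epsilon d_n$. With $h_n=n^2J_n^2/24$,
\begin{align}
g_n&=h_n+\frac{n^6}{64}\sum_\pm X_{\pm n}^2,\nn\\
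d_n&=3\eta h_n+\frac{n^6}{64}\sum_\pm\Big(3\eta\pm\frac6n\Big)X_{\pm n}^2,
\label{fd}\\
f_n&=6d_n+\frac{n^6}{32}\sum_\pm X_{\pm n}Y_{\pm n}
-\eta(8+\kappa\partial_e)h_n.\nn
\end{align}
The $g_n$ are those of Peters and Mathews \cite{PM}. The part of (\ref{lines})
quadratic in spin is then
\begin{equation}
H^{ss}=\frac{32\nu^2}{5a^7}\sum_{n\ge1}
\Big[\frac{s_I}{\eta^4}(f_n+d_n\,\omega\partial_\omega)+s_Jj_n\Big]
\W\Big|_{\omega_n}.\label{master}
\end{equation}
For $e<1$ the functions in (\ref{XY}) are analytic in a strip around the real
$\ell$ axis. The sums over $n$ thus converge exponentially for each term of $\W$.

The unweighted sums can be done in the time domain. Differentiating the
moments with the central equation of motion gives the flux, in units of
$\frac{32}{5}\nu^2$,
\begin{align}
F={}&\frac{\dot r^2}{12r^4}\Big(1-\frac{6s_I}{r^2}\Big)
+\frac{L^2}{r^6}\Big(1+\frac{6s_I}{r^2}\Big)\nn\\
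&+\frac{s_J}{r^6}\Big(4\dot r^2+\frac{L^2}{r^2}\Big).\nn
\end{align}
On the orbit (\ref{orbit}), with $dt=\rho^2dw/[L(1-\epsilon)]$, its time average
is the integral of a polynomial in $\cos w$. This yields
$\mathcal F=\sum f_n$ and $\mathcal J=\sum j_n$. The sum $\mathcal D=\sum d_n$
is, by (\ref{fd}), a combination of the Newtonian energy and angular momentum
fluxes \cite{PM}. We find
\begin{align}
\eta^7\mathcal F={}&\tfrac{325}{12}+\tfrac{293}{3}e^2+\tfrac{1493}{32}e^4
+\tfrac{59}{32}e^6\nn\\
&-\eta\big(\tfrac{37}{12}-\tfrac{41}{3}e^2-\tfrac{259}{96}e^4\big),\nn\\
\eta^6\mathcal D={}&3+\tfrac{73}{8}e^2+\tfrac{37}{32}e^4
+3\eta^2\big(1+\tfrac78e^2\big),\label{sums}\\
\eta^{11}\mathcal J={}&1+\tfrac{19}{2}e^2+\tfrac{69}{8}e^4+\tfrac{9}{16}e^6.\nn
\end{align}
The average flux itself is not new physics, since the leading spin-spin flux
has long been known \cite{flux}. The other terms in (\ref{master}) require the
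individual lines.

Inserting (\ref{W}) in (\ref{master}) gives our main result,
\begin{widetext}
\begin{align}
H^{ss}_{6PN,\,\rm nl}&=\frac{64\nu^2}{5a^7}\left[
\Big(\frac{s_I}{\eta^4}\mathcal F+s_J\mathcal J\Big)
\ln\frac{2\ee^\gamma r_0}{a^{3/2}}
+\frac{s_I}{\eta^4}(\mathcal D+B_I)+s_JB_J\right],\label{H6}\\
H^{ss}_{7.5PN}&=\frac{3424\pi}{525}\,\frac{\nu^2}{a^{17/2}}
\Big(\frac{s_I}{\eta^4}\Phi_I+s_J\Phi_J\Big),\label{H75}\\
H^{ss}_{(3k+3)PN,\,\rm LL}&=\frac{32\nu^2}{5}\,
\frac{\beta^{k-1}(-\ln a)^k}{k!\,a^{3k+4}}
\sum_{n\ge1}n^{2k-2}\Big\{\frac{s_I}{\eta^4}\big[f_n+(2k-2)d_n\big]
+s_Jj_n\Big\},\qquad k\geq1.\label{HLL}
\end{align}
In (\ref{HLL}) we have set $r_0\sim a$, as the local potential requires. The
functions $B_I=\sum f_n\ln n$ and $B_J=\sum j_n\ln n$ are the analogs of Bethe
logarithms, while $\Phi_I=\sum n(f_n+d_n)$ and $\Phi_J=\sum nj_n$. These formulas
hold for every $e<1$. To expand them through $e^6$ one needs, from (\ref{sJ})
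and (\ref{XY}),
\[
\begin{array}{c|l|l|l}
n&X_n&Y_n&j_n\\ \hline
-1&-\frac{7}{24}e^3&-\frac{121}{16}e^3&\\[2pt]
1&-3e+\frac{13}{8}e^3+\frac{5}{192}e^5
 &\frac{15}{2}e+\frac{299}{16}e^3-\frac{1225}{128}e^5
 &1-e^2+\frac{15}{64}e^4-\frac{7}{288}e^6\\[2pt]
2&1-\frac52e^2+\frac{23}{16}e^4-\frac{65}{288}e^6
 &-6-\frac{27}{2}e^2+\frac{129}{4}e^4-\frac{739}{48}e^6
 &16e^2-24e^4+\frac{112}{9}e^6\\[2pt]
3&e-\frac{19}{8}e^3+\frac{107}{64}e^5
 &\frac32e-\frac{445}{16}e^3+\frac{5931}{128}e^5
 &\frac{6561}{64}(e^4-2e^6)\\[2pt]
4&e^2-\frac52e^4&\frac{27}{4}e^2-\frac{83}{2}e^4&\frac{4096}{9}e^6\\[2pt]
5&\frac{25}{24}e^3&\frac{183}{16}e^3&
\end{array}
\]
Summing these lines reproduces the expansions of all three closed forms
(\ref{sums}) through $e^6$. It also gives, up to $O(e^8)$,
\begin{align}
B_I&=\big(24-186e^2+\tfrac{17011}{3}e^4-\tfrac{305563}{9}e^6\big)\ln2
+\big(\tfrac{24057}{64}e^2-\tfrac{624753}{256}e^4
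+\tfrac{25189623}{4096}e^6\big)\ln3+\tfrac{51171875}{4096}e^6\ln5,\nn\\
B_J&=\big(16e^2-24e^4+\tfrac{2768}{3}e^6\big)\ln2
+\tfrac{6561}{64}(e^4-2e^6)\ln3,\label{series}\\
\Phi_I&=60+\tfrac{13949}{16}e^2+\tfrac{848635}{192}e^4
+\tfrac{64916161}{4608}e^6,\qquad
\Phi_J=1+31e^2+\tfrac{8313}{32}e^4+\tfrac{177151}{144}e^6.\nn
\end{align}
\end{widetext}
The hyperfine terms proper, bilinear in the two spins, are obtained by setting
\begin{align}
s_I&=\tfrac12(3\sigma_{1L}\sigma_{2L}-\bm\sigma_1\cdot\bm\sigma_2),\nn\\
s_J&=\tfrac1{48}(\sigma_{1L}\sigma_{2L}-7\bm\sigma_1\cdot\bm\sigma_2).\nn
\end{align}
For circular orbits the sum in (\ref{HLL}) is $3(k+1)4^ks_I+s_J$. The secular
motion of the orbit and the spins follows from the Delaunay and angular momentum
Poisson brackets. The leading finite size effects enter only through the $C_a$
in $s_I$.

For scattering, $\mathcal A=-S_{\rm nl}$ is the time integral of the perturbing
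Hamiltonian, and it generates the correction to the outgoing variables. At
leading order in $G$ we may use the straight line $\bm x=\bm b+\bm vt$ and the
acceleration $\bm A$ along it, with
\[
\dddot I_{ij}=\nu\,(2x^{\langle i}\dot A^{j\rangle}
+6v^{\langle i}A^{j\rangle}).
\]
Let $q=\omega b/v$ and set $b=v=1$ for the moment. The Newtonian acceleration has
Fourier components $-2qK_1(q)$ along $\bm b$ and $-2iqK_0(q)$ along $\bm v$. The
spin force is $-\frac12\Sigma^{ij}\partial_i\partial_j$ applied to it.

The off-diagonal components of $\Sigma$ do not interfere with the Newtonian
term, by time reversal and by reflection in the plane. The component
$\Sigma_{vv}$ adds $q^2\Sigma_{vv}/2$ times the Newtonian transform. The component
$\Sigma_{LL}$ adds $-3\Sigma_{LL}\bm x/2r^5$, where $r^{-5}$ has transform
$2q^2K_2/3$. Laplace's equation fixes the effect of $\Sigma_{bb}$. Adding the
current quadrupole and restoring $b$ and $v$, we get
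\begin{align}
\frac{dE^{ss}}{dq}&=\frac{16\nu^2v}{5\pi b^5}
\Big[\tfrac12(\Sigma_{LL}-\Sigma_{bb})R_L\nn\\
&\qquad\qquad+(\Sigma_{vv}-\Sigma_{bb})R_v+R_J\Big],\label{spec}\\
R_L&=6q^4K_0^2+(8q^5+\tfrac{44}{3}q^3)K_0K_1\nn\\
&\quad+(10q^4+8q^2)K_1^2,\nn\\
R_v&=(2q^6-\tfrac23q^4)K_0^2+2q^5K_0K_1+2q^6K_1^2,\nn\\
R_J&=\tfrac16q^4\big[(3\Delta^2+\Delta_v^2)K_0^2
+(3\Delta^2+\Delta_b^2)K_1^2\big].\nn
\end{align}
Every term of (\ref{W}) can now be integrated with
\[
\int_0^\infty\! dq\,q^pK_iK_j=\frac{2^{p-2}}{\Gamma(p+1)}
\prod_{\pm,\pm}\Gamma\Big(\frac{p+1\pm i\pm j}{2}\Big)
\]
and its derivatives in $p$. Writing $P_L=\sigma_{1L}\sigma_{2L}$, and similarly
$P_v$ and $P_b$, the hyperfine terms at orders $G^4$ and $G^5$ are
\begin{widetext}
\begin{align}
\mathcal A_{6PN}&=\frac{2\pi\nu^2v}{b^5}\left[
\frac{1816P_L+1503P_v-3559P_b}{160}\ln\frac{vr_0}{4b}
+\frac{63184P_L+65817P_v-138121P_b}{1920}\right],\label{A6}\\
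\mathcal A_{7.5PN}&=\frac{13696}{23625}\,\frac{\nu^2v^2}{b^6}\,
\big(340P_L+479P_v-869P_b\big).\label{A75}
\end{align}
\end{widetext}
For aligned spins the scattering angle changes by
$\partial_b\mathcal A/(\nu v)$. Thus
\begin{align}
\theta_{6PN,\,\rm nl}&=-\frac{\pi\nu\sigma_1\sigma_2}{b^6}
\Big(\frac{227}{2}\ln\frac{vr_0}{4b}+\frac{21107}{60}\Big),\label{th6}\\
\theta_{7.5PN}&=-\frac{1862656}{1575}\,\frac{\nu v\,\sigma_1\sigma_2}{b^7}.
\label{th75}
\end{align}
Equation (\ref{th75}) is the leading term odd in $v$ in the conservative
spin-spin angle at order $G^5$.

These results can be compared with independent calculations. The
coefficient of the logarithm in (\ref{A6}) is twice the radiated energy of
\cite{JMPS}. The three-loop calculation of \cite{AH} finds
$-\frac{227}{4}\pi\nu\ln(v^2/4)$ for the logarithm multiplying
$\sigma_1\sigma_2/b^6$, in agreement with (\ref{th6}). The remaining 6PN terms in
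their Eq.~(6) are
$\frac{525}{16}\pi+\pi\nu(\frac{641305}{16384}\pi^2-\frac{17455}{12})$.
Subtracting (\ref{th6}) leaves, in their variables,
\[
\frac{525\pi}{16}+\pi\nu\Big(\frac{641305\pi^2}{16384}-\frac{5514}{5}
-\frac{227}{2}\ln\frac{2b}{r_0}\Big).
\]
This is the contribution of the local potential. Unlike the full angle, it can
be used to fix a Hamiltonian that also applies to bound orbits.

A sharper test is the redshift of a small nonspinning body on an equatorial
orbit around a Kerr black hole. There $s_I=\sigma^2/2$ and $s_J=\sigma^2/16$.
Since $H$ is quadratic in the small mass, the first law \cite{firstlaw} gives a
redshift correction $2H/\nu^2$ per unit mass ratio. Here $H$ includes the
nonspinning lines $g_n$. At this order the Boyer-Lindquist radius obeys
$r^2=r_{BL}^2+\sigma^2$. Matching turning points with (\ref{orbit}), we pass to
the Boyer-Lindquist semi-latus rectum $p$ and eccentricity by the replacements
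\begin{align}
a&\to p\,\eta^{-2}(1+2\epsilon\eta+2\epsilon\eta^2),\nn\\
e^2&\to e^2-\epsilon\eta^2(6e^2+2-2\eta),\nn
\end{align}
with $\epsilon=\sigma^2/2p^2$. For $r_0=p$, the transcendental terms that
(\ref{H6}) and (\ref{H75}) contribute at order $\sigma^2e^4$ are
\begin{align}
&\big(59\ln p-118\gamma+\tfrac{209846}{15}\ln2
-\tfrac{349191}{40}\ln3\big)p^{-7}\nn\\
&\qquad+\tfrac{360697}{1800}\pi\,p^{-17/2}.\nn
\end{align}
All five coefficients agree with Eq.~(23) of Bini and Geralico \cite{BG}, which
was obtained from the Teukolsky equation.

Finally, we note what remains open. The 7.5PN term (\ref{H75}) and the leading
logarithms (\ref{HLL}) receive no other contributions. The 6PN Hamiltonian,
however, is not complete. It also contains a local potential, and we have
isolated only its aligned $G^4$ contribution to the scattering angle. The
$G^5$ term, and the $G^4$ term for general spin directions, require near-zone
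calculations. Once these are available, (\ref{H6}) supplies the rest of the
6PN hyperfine interaction for any bound orbit.

\begin{thebibliography}{99}
\bibitem{lamb} R.~A.~Porto, arXiv:1703.06434.
\bibitem{BOC} B.~M.~Barker and R.~F.~O'Connell, Phys.\ Rev.\ D {\bf 12}, 329
(1975).
\bibitem{PR} R.~A.~Porto and I.~Z.~Rothstein, Phys.\ Rev.\ Lett.\ {\bf 97},
021101 (2006).
\bibitem{nlo} J.~Steinhoff, S.~Hergt and G.~Sch\"afer, Phys.\ Rev.\ D {\bf 77},
081501 (2008); R.~A.~Porto and I.~Z.~Rothstein, Phys.\ Rev.\ D {\bf 78}, 044012
(2008).
\bibitem{nnlo} J.~Hartung and J.~Steinhoff, Annalen Phys.\ {\bf 523}, 919
(2011); M.~Levi, arXiv:1107.4322.
\bibitem{n3lo} A.~Antonelli, C.~Kavanagh, M.~Khalil, J.~Steinhoff and J.~Vines,
Phys.\ Rev.\ D {\bf 102}, 124024 (2020); J.-W.~Kim, M.~Levi and Z.~Yin,
arXiv:2209.09235; M.~K.~Mandal, P.~Mastrolia, R.~Patil and J.~Steinhoff,
arXiv:2210.09176.
\bibitem{AH} T.~Ahmed and S.~M.~Hasan, arXiv:2611.29670.
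\bibitem{BG} D.~Bini and A.~Geralico, arXiv:1907.11080.
\bibitem{munna} C.~Munna, arXiv:2307.11158.
\bibitem{gyro} D.~Bini, T.~Damour, A.~Geralico, C.~Kavanagh and
M.~van de Meent, Phys.\ Rev.\ D {\bf 98}, 104062 (2018); D.~Bini and
A.~Geralico, Phys.\ Rev.\ D {\bf 100}, 104003 (2019).
\bibitem{khalil} M.~Khalil, Phys.\ Rev.\ D {\bf 104}, 124015 (2021).
\bibitem{BFLS} L.~Blanchet, S.~Foffa, F.~Larrouturou and R.~Sturani,
arXiv:1912.12359.
\bibitem{GRR} W.~D.~Goldberger and A.~Ross, Phys.\ Rev.\ D {\bf 81}, 124015
(2010); W.~D.~Goldberger, A.~Ross and I.~Z.~Rothstein, Phys.\ Rev.\ D {\bf 89},
124033 (2014).
\bibitem{beta} G.~L.~Almeida, S.~Foffa and R.~Sturani, arXiv:2107.02634;
M.~M.~Ivanov {\it et al.}, arXiv:2504.07862; G.~L.~Almeida, arXiv:2610.18757.
\bibitem{tail} T.~Damour, P.~Jaranowski and G.~Sch\"afer, Phys.\ Rev.\ D
{\bf 89}, 064058 (2014); C.~R.~Galley, A.~K.~Leibovich, R.~A.~Porto and A.~Ross,
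arXiv:1511.07379; G.~L.~Almeida, S.~Foffa and R.~Sturani, arXiv:2110.14146.
\bibitem{DJS} T.~Damour, P.~Jaranowski and G.~Sch\"afer, Phys.\ Rev.\ D
{\bf 91}, 084024 (2015).
\bibitem{BD} D.~Bini and T.~Damour, arXiv:2504.20204.
\bibitem{flux} L.~E.~Kidder, Phys.\ Rev.\ D {\bf 52}, 821 (1995); E.~Poisson,
Phys.\ Rev.\ D {\bf 57}, 5287 (1998); L.~\'A.~Gergely, Phys.\ Rev.\ D {\bf 61},
024035 (2000).
\bibitem{DD} T.~Damour and N.~Deruelle, Ann.\ Inst.\ H.~Poincar\'e Phys.\
Th\'eor.\ {\bf 43}, 107 (1985).
\bibitem{PM} P.~C.~Peters and J.~Mathews, Phys.\ Rev.\ {\bf 131}, 435 (1963);
P.~C.~Peters, Phys.\ Rev.\ {\bf 136}, B1224 (1964).
\bibitem{JMPS} G.~U.~Jakobsen, G.~Mogull, J.~Plefka and J.~Steinhoff, Phys.\
Rev.\ Lett.\ {\bf 128}, 011101 (2022).
\bibitem{firstlaw} L.~Blanchet and A.~Le Tiec, Class.\ Quantum Grav.\ {\bf 34},
164001 (2017).
\end{thebibliography}

\end{document}
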